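\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\pf}{\noindent{\it Proof.\ }}
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}
\title{Local dynamics of a crack front in the soft clamp fiber bundle: An exact study}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A crack confined to a weak plane can be modeled by fibers of graded strength
between a rigid clamp and an elastic half-space. The dynamical exponents of this
model have come from simulations and scaling arguments. We derive them in the
limit of many fibers, at any fixed value of the scaled Young modulus, however
small. We prove that the damage lies between two independent percolation fields
whose fronts are a mean distance $O(\ln^2L)$ apart. The growth exponent of the
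front width is $1/2$, and the local velocity distribution has tail exponent $3$.
The sizes of the depinning clusters are governed by the two-arm probability of
percolation, which gives the exponent $15/8$ for triangular connectivity.
\end{abstract}
\maketitle

\section{Introduction}

How a crack front advances through a material of uneven toughness is a basic
question in fracture mechanics. It became open to direct observation when
Schmittbuhl and M{\aa}l{\o}y \cite{sm97} confined a crack to the weak plane
between two sintered plexiglass plates. Later experiments recorded the time the
front spends at each pixel \cite{msst06,ttssm11}. Three exponents summarize much
of what they found. The width of the front displacement grows as the power
$0.55\pm0.08$ of the mean advance. The distribution of local velocities decays
with exponent $\eta=2.55\pm0.15$. The areas of the regions crossed at high
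velocity are distributed with exponent $\gamma\approx1.56$.

Most theory treats the front as a pinned elastic line \cite{srvm95}. Simulations
of such lines reproduce many of the measurements \cite{bsp08,lsz10,vd20}, and a
heuristic relation links their cluster and avalanche exponents \cite{lsz10,lp21}.
A second approach starts from fibers joining a rigid clamp to an elastic
half-space \cite{bhs02}, so that damage can form ahead of the front and merge with
it. Schmittbuhl et al.\ \cite{shb03} interpreted this as a correlated percolation
process with exponents of its own. Later simulations pointed to ordinary
percolation when the scaled Young modulus $e$ is large, and to the elastic line
when it is small \cite{sgh12,gsh13}.

Gjerden, Stormo and Hansen \cite{gsh14} turned to the dynamics of the fiber model.
For stiff systems they argued that the growth exponent is $288/637$. For soft
systems they measured a growth exponent $0.52\pm0.05$, a velocity exponent $2.53$,
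and cluster sizes compatible with $\gamma=1.6$.

To our knowledge, rigorous results on this front exist only for a rigid
half-space, where the model is gradient percolation \cite{srg85}. Nolin
\cite{n08a} obtained the width and length of the static front on the triangular
lattice, and Garban, Pete and Schramm \cite{gps18} constructed the near-critical
scaling limit. The jumps of moving diffusion fronts were analyzed with scaling
arguments by Gouyet and Boughaleb \cite{gb89}. These works do not include elastic
interactions, and they do not give the three exponents above.

In this paper we derive all three for the interacting bundle, as $L\to\infty$ at
any fixed $e>0$. The growth exponent is $1/2$ and the velocity exponent is
$\eta=3$. Both values are proved on the square lattice, with no assumption of
universality. We also find the number of depinning clusters up to constant
factors. It gives $\gamma=15/8$ for triangular connectivity, where the percolation
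exponents are known.

Section \ref{model} defines the model. Section \ref{reduction} shows that the
elastic interaction changes the mean damage profile but leaves the failures
independent to within $O(\ln^2L)$ rows. Sections \ref{width}, \ref{velocity} and
\ref{clusters} treat the front width, the velocities and the clusters. Section
\ref{discussion} sets out what the results do and do not say about the simulations.

\section{Model}
\label{model}

We use the model of Ref.\ \cite{gsh14}, with the fiber spacing and the spring
constant equal to one. Fiber $x=(i,j)$ sits at the center of a unit cell of an
$L\times L$ square. Its rescaled position is $z=x/L\in\Omega=[0,1]^2$. When the
rigid clamp is displaced by $D$, an intact fiber carries the force $f_x=D-u_x$ and
a broken one carries none. With each force spread evenly over its cell, the
half-space deforms by $u_x=(Gf)(x/L)$, where
\begin{equation}
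Gf(z)=\lambda\int_\Omega\frac{f(z')\,dz'}{|z-z'|}\;,\qquad
\lambda=\frac{1-\nu^2}{\pi e}\;.
\end{equation}
Here $\nu$ is the Poisson ratio, $E$ the Young modulus and $e=E/L$.

The threshold of fiber $x$ is $\theta(x/L)+U_x$. The $U_x$ are independent and
uniform on $[0,1]$, and
\begin{equation}
\theta(z)=\hat g z_2-\theta_0\;,\qquad \hat g=gL>0\;.
\end{equation}
Ref.\ \cite{gsh14} has $\theta_0=0$. A positive $\theta_0$ cuts a notch, since
fibers with nonpositive threshold count as broken from the start. The other fibers
break one at a time, the next being the one with the largest ratio of force to
threshold.

We keep $e$, $\hat g$ and $\theta_0$ fixed and let $L\to\infty$. The simulations
used periodic boundaries and a conveyor belt \cite{gsh12}. We take the bundle with
free edges instead, and watch the front through a window, as in the experiments.
Time $t$ is the number of broken fibers divided by $L$, up to an additive constant.

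Identifying the front requires a connectivity rule, which has no effect on the
mechanics. We treat two rules together. In the {\it square\/} rule, broken fibers
connect through four neighbors and intact fibers through eight. In the
{\it triangular\/} rule, both connect through the six neighbors obtained by adding
one family of diagonals. The percolation threshold of the broken fibers is $p_c$.

Clusters of diameter less than $R=L/\ln L$ are islands and are ignored. The other
broken fibers form the {\it crack\/}, and the other intact fibers form the
{\it ligament\/}. The {\it front\/} consists of the crack sites that have a
neighbor, in the rule for intact fibers, in the ligament. Let $a_x$ be the time at
which $x$ joins the crack, and $b_x$ the time at which it loses its last ligament
neighbor. The waiting time matrix \cite{msst06} is $W_x=\max(b_x-a_x,0)$, and the
local velocity is $v_x=1/W_x$.

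Distances are in the maximum norm, and $Q(x,n)$ is the box of radius $n$ around
$x$. The constants $c,C>0$ may change from line to line but never depend on $L$.
We write $A\asymp B$ for $cB\le A\le CB$. A quantity is {\it negligible\/} if it is
smaller than every power of $1/L$.

\section{Reduction to gradient percolation}
\label{reduction}

\subsection{The mean force profile}

Let $X$ be the isotropic Cauchy process in the plane, run at the speed for which
$\E_z\int_0^\infty f(X_s)ds=Gf(z)$. Functions on $\Omega$ are extended by zero.
For a density of intact fibers $\sigma:\Omega\to[0,1]$, put
$A_s=\int_0^s\sigma(X_u)du$ and
\begin{align}
\Phi[\sigma](z)&=\E_z\exp(-A_\infty)\;,\\
V_\sigma f(z)&=\E_z\int_0^\infty\exp(-A_s)f(X_s)\,ds\;.
\end{align}
The Markov property gives the Feynman--Kac identities \cite{bg68}
\begin{gather}
\Phi+G(\sigma\Phi)=1\;,\qquad V_\sigma(\sigma)=1-\Phi\;,\nonumber\\
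(1+G\sigma)^{-1}f=f-V_\sigma(\sigma f)\;,\\
(1+G\sigma)^{-1}G=V_\sigma\;.\nonumber
\end{gather}
So $\Phi[\sigma]$ is the force profile at unit displacement, and it increases when
$\sigma$ decreases. In the supremum norm, and by Jensen's inequality,
\begin{equation}
\label{basic}
\|(1+G\sigma)^{-1}\|\le2\;,\qquad \phi_*\le\Phi[\sigma]\le1\;,
\end{equation}
with $\phi_*=\exp(-\|G1\|)$ and $\|G1\|=4\lambda\ln(1+\sqrt2)$. Direct integration
gives the modulus of continuity
\begin{equation}
\label{modulus}
|Gf(z)-Gf(z')|\le C\|f\|\,|z-z'|\ln\frac{4}{|z-z'|}\;.
\end{equation}

A force profile $\phi$ leaves intact the fraction
$\Sigma[\phi]=1-[\phi-\theta]_0^1$, where the bracket truncates to $[0,1]$. The map
$T(\phi)=\Phi[\Sigma[\phi]]$ is increasing and continuous. The iterates
\begin{equation}
\label{iterates}
\phi^0=0\;,\qquad\phi^{n+1}=D\,T(\phi^n)
\end{equation}
therefore increase. By (\ref{modulus}) they converge uniformly to a profile
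$\phi_D=D\,T(\phi_D)$, that is,
\begin{equation}
\label{mf}
\phi_D+G(\Sigma[\phi_D]\phi_D)=D\;.
\end{equation}
By induction, $\phi_D\le\phi$ whenever $\phi\ge0$ and $D\,T(\phi)\le\phi$. Both
$\phi_D$ and $\phi_D/D$ increase with $D$, so
\begin{equation}
\label{increase}
\phi_{D'}-\phi_D\ge\phi_*(D'-D)\qquad(D'>D)\;.
\end{equation}
We set $\phi_D=0$ for $D<0$.

\subsection{Comparison with independent failure}

For a profile $\phi$, let $B[\phi]$ be the set of fibers with threshold at most
$\phi(x/L)$. Fibers belong to this set independently. Let $B(D)$ be the set that
has actually broken before the first failure requiring a displacement above $D$.

\begin{theorem}
\label{thm1}
Fix $e>0$ and $D_1>0$, and put $\epsilon=(\ln^2L)/L$. Outside an event of
negligible probability,
\begin{equation}
B[\phi_{D-C\epsilon}]\subset B(D)\subset B[\phi_{D+C\epsilon}]
\end{equation}
for all $0\le D\le D_1$.
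\end{theorem}

The proof is a no-passing argument in the spirit of Middleton \cite{m92}. Forces
are proportional to $D$, so a small change of $D$ absorbs all fluctuations. For
this reason neither weak coupling nor stability is needed.

\pf We first compare the lattice with the continuum. Let $\sigma$ be the indicator
of the intact cells. Let $\psi_x=1-u_x$ be the lattice solution at $D=1$, viewed as
constant on cells. The function $\tilde\psi=1-G(\sigma\psi)$ equals $\psi$ at the
cell centers, so $\|\tilde\psi-\psi\|\le C\epsilon\|\psi\|$ by (\ref{modulus}).
Moreover,
\begin{equation}
(1+G\sigma)\tilde\psi=1+G(\sigma(\tilde\psi-\psi))\;.
\end{equation}
Hence $\|\psi-\Phi[\sigma]\|\le C\epsilon\|\psi\|$ by (\ref{basic}). For large $L$
this implies $\|\psi\|\le2$. The same estimate at $D=0$ shows that the lattice
equations are uniquely solvable. Thus
\begin{equation}
\label{lattice}
\|\psi-\Phi[\sigma]\|\le C\epsilon
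\end{equation}
for every configuration.

Next let $\phi$ be a deterministic profile with the modulus (\ref{modulus}), and
let $\sigma$ describe the configuration $B[\phi]$. Subtracting the equations for
$\Phi[\sigma]$ and $T(\phi)$ gives
\begin{equation}
\|\Phi[\sigma]-T(\phi)\|\le2\|G((\sigma-\Sigma[\phi])T(\phi))\|\;.
\end{equation}
We have $\|\E\sigma-\Sigma[\phi]\|\le C\epsilon$. At the center of cell $x$, the
remaining part is a sum of independent centered terms. The term of fiber $x'$ is at
most $C/[L(1+|x-x'|)]$, and the squares of these bounds add up to at most
$CL^{-2}\ln L$. By Hoeffding's inequality the sum exceeds $\epsilon$ in absolute
value with probability at most $2\exp(-c\ln^3L)$. Equation (\ref{modulus}) extends
the bound from the centers to $\Omega$.

Combine this with (\ref{lattice}), the monotonicity of $\Phi$ and
$T(\phi)\ge\phi_*$. Outside a negligible event, the forces $\psi$ of any broken set
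$B$ satisfy
\begin{equation}
\label{twosided}
\begin{aligned}
\psi_x&\le(1+C_1\epsilon)T(\phi)(x/L)&&\text{if }B\subset B[\phi]\;,\\
\psi_x&\ge(1-C_1\epsilon)T(\phi)(x/L)&&\text{if }B\supset B[\phi]\;.
\end{aligned}
\end{equation}
By a union bound, this holds at once for $\phi_D$ and the first $L^3$ iterates
(\ref{iterates}), for all $D\le D_1+1$ on a grid of spacing $1/L$.

For the upper inclusion, let $D_+$ be the first grid point above
$(1+C_1\epsilon)D$. The initial broken set lies in $B[\phi_{D_+}]$. As long as the
broken set lies there, (\ref{twosided}) shows that the forces at displacements up
to $D$ are at most $D_+T(\phi_{D_+})=\phi_{D_+}$. So the next fiber of $B(D)$ lies
there too.

For the lower inclusion, let $D_-$ be the last grid point below $(1-C_1\epsilon)D$,
and use the iterates for $D_-$. Every fiber outside $B(D)$ withstands the force it
carries in that state at displacement $D$. If $B[\phi^n]\subset B(D)$, this force
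is at least $\phi^{n+1}$ by (\ref{twosided}). Hence $B[\phi^{n+1}]\subset B(D)$,
and the induction starts at $n=0$.

Stop at the first $n$ with $\phi^{n+1}\le\phi^n+\epsilon$. Each earlier step raises
the profile by at least $\epsilon/2$ at some cell center, so
$n\le2D_1L^2/\epsilon<L^3$. At this $n$,
\begin{equation}
(D_--\epsilon/\phi_*)\,T(\phi^n)\le\phi^{n+1}-\epsilon\le\phi^n\;.
\end{equation}
Therefore $\phi^n\ge\phi_{D_--\epsilon/\phi_*}$, which completes the proof. \epf

\subsection{The moving front}

The damage probability in $B[\phi_D]$ is $\bar p_D=\phi_D-\theta$, truncated to
$[0,1]$. It exceeds $p_c$ on the bottom edge and is below $p_c$ on the top edge
when
\begin{equation}
\label{range}
\max(0,p_c-\theta_0)/\phi_*<D<p_c+\hat g-\theta_0\;.
\end{equation}
This range is nonempty for every $e$ if there is a notch with
$p_c\le\theta_0<p_c+\hat g$, or if $\hat g$ is large. Without a notch, at the value
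$e=3.1$ of Ref.\ \cite{gsh14}, $\hat g>0.3$ suffices.

The profile may jump at some loads. The next lemma shows that this is exceptional.

\begin{lemma}
\label{regular}
Fix $z_1\in(0,1)$. For almost every $D_0$ in the range (\ref{range}), the map
$D\mapsto\phi_D$ is Lipschitz near $D_0$ in the supremum norm. There is also an
interior point $z^0=(z_1,z_2)$ at which $\bar p_{D_0}=p_c$ and
$\partial_2\bar p_{D_0}<0$, and $\nabla\bar p_D(z)$ is continuous near $(D_0,z^0)$.
\end{lemma}

\pf For $D'=D+\Delta>D$ put $\chi=\phi_{D'}-\phi_D>0$. Write the corresponding
increment of $\Sigma[\phi]\phi$ as $(1-\beta)\chi$. Then $0\le\beta\le C$, and
(\ref{mf}) gives
\begin{equation}
\label{chi}
\chi=\Delta\,\Phi[1]+V_1(\beta\chi)\;,\qquad0\le V_1\le G\;.
\end{equation}
Splitting the integral at distance $r$ gives
$\|G\chi\|\le Cr\|\chi\|+Cr^{-1}\int\chi$. Taking $r$ small yields
$\|\chi\|\le C(\Delta+\int\chi)$.

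The increasing function $D\mapsto\int\phi_D$ has a finite derivative at almost
every $D_0$. At such a point $\phi_D$ is continuous in $D$, and
$\|\chi\|\le\Lambda\Delta$ for the pairs $(D_0,D_0+\Delta)$ with small $\Delta$.

By (\ref{increase}), the sets $\{\bar p_D=0\}$ are disjoint for different $D$, and
so are the sets $\{\bar p_D=1\}$. Discarding countably many $D_0$, we may assume
that both have zero area. Then $\beta$ converges boundedly almost everywhere as
$D,D'\to D_0$. By H\"older's inequality there is a neighborhood of $D_0$ in which
any two pairs have $\|G|\beta-\tilde\beta|\|\le\phi_*/2\Lambda$.

Fix one pair $(D_0,D_0+\tilde\Delta)$ in this neighborhood and put
$\tilde v=\tilde\chi/\tilde\Delta$, so that $\phi_*\le\tilde v\le\Lambda$. By
(\ref{chi}), every pair in the neighborhood has
$V_1(\beta\tilde v)\le\tilde v-\phi_*/2$. Let $m=\max\chi/\tilde v$. At the
maximum, (\ref{chi}) gives $m\tilde v\le\Delta+m(\tilde v-\phi_*/2)$. Thus
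$\|\chi\|\le2\Lambda\Delta/\phi_*$, which is the Lipschitz bound.

The functions $\Sigma[\phi_D]\phi_D$ are uniformly H\"older continuous, and
$\nabla G$ is a Riesz transform, which preserves this property locally \cite{s70}.
So the $\phi_D$ are bounded in $C^{1,1/2}$ away from the edges. The gradient is
then jointly continuous wherever $\phi_D$ is continuous in $D$.

Finally, let $\Theta(y)$ be the load, if there is one, at which
$\bar p_D(z_1,y)=p_c$. It is unique by (\ref{increase}), which also gives
\begin{equation}
\phi_*|\Theta(y')-\Theta(y)|\le
|\bar p_{\Theta(y)}(z_1,y')-\bar p_{\Theta(y)}(z_1,y)|\;.
\end{equation}
Where $\partial_2\bar p_{\Theta(y)}$ vanishes, $\Theta$ therefore has derivative
zero. The values of a function at such points form a null set. For any other $D_0$
in (\ref{range}), take the highest solution of $\bar p_{D_0}(z_1,z_2)=p_c$. \epf

From now on we fix such $D_0$ and $z^0$, and constants may depend on them. Let
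$\bar n(D)=\E|B[\phi_D]|$. Near $D_0$ its increments are $\asymp L^2\Delta D$. Let
$B_t$ consist of the first $\lfloor\bar n(D_0)+Lt\rfloor$ broken fibers. Define
$D(t)$ by $\bar n(D(t))=\bar n(D_0)+Lt$, and put
\begin{equation}
\omega_t=B[\phi_{D(t)}]\;,\qquad p_t(x)=\bar p_{D(t)}(x/L)\;.
\end{equation}

Hoeffding's inequality and monotonicity show that, outside a negligible event,
$|B[\phi_D]|$ is within $CL\ln L$ of $\bar n(D)$ for all $D$ near $D_0$. By Theorem
\ref{thm1}, $B(D(t)-C\epsilon)$ then has fewer elements than $B_t$, and
$B(D(t)+C\epsilon)$ has more. These three sets are initial segments of the same
sequence of failures, so they are nested. A second use of the theorem gives
\begin{equation}
\label{sandwich}
\omega_{t-\tau_0}\subset B_t\subset\omega_{t+\tau_0}\;,\qquad\tau_0=C\ln^2L\;,
\end{equation}
for all $|t|\le cL$, outside a negligible event.

Adding broken fibers enlarges the crack and shrinks the ligament. So on this time
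interval $a_x$ and $b_x$ differ by at most $\tau_0$ between the bundle and
$\omega$. Each derivation below is done for $\omega$ and then carried over to the
bundle.

By Lemma \ref{regular} and (\ref{increase}), there is a rectangle around $Lz^0$,
with sides $\asymp L$, in which $c\le p_t\le1-c$ and
\begin{equation}
\label{slopes}
\partial_tp_t\asymp\frac1L\;,\quad-\partial_jp_t\asymp\frac1L\;,\quad
|\partial_ip_t|\le\frac CL\;.
\end{equation}
The critical curve $p_t=p_c$ is thus a Lipschitz graph $j=\Gamma_t(i)$, moving at a
speed $\asymp1$. We shrink the width and the time interval until it stays in the
middle third. The {\it window\/} is the concentric rectangle of half the size, and
observations are made in the middle half of the time interval. We write
$H_t(x)=j-\Gamma_t(i)$.

\subsection{Percolation estimates}

We call broken and intact the two colors. For $k=2,4$, let $A_k(x;m,n)$ be the
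event that $k$ paths of alternating colors cross the annulus around $x$ with radii
$m$ and $n$. Let $\pi_k(m,n)$ be its probability at $p_c$, and
$\pi_k(n)=\pi_k(1,n)$. We use the following results of Kesten \cite{k87}, in the
form given by Nolin \cite{n08b}. They hold for both connectivity rules; see Sec.\
8.1 of Ref.\ \cite{n08b} for the square lattice.

(P1) $\pi_k(l,m)\pi_k(m,n)\asymp\pi_k(l,n)$, and for some $\alpha>0$,
\begin{equation}
\pi_2(m,n)\ge\pi_4(m,n)\ge c(m/n)^{2-\alpha}\;.
\end{equation}

(P2) The correlation length $\ell(p)$ obeys
$|p-p_c|\,\ell^2\pi_4(\ell)\asymp1$. The subcritical color crosses an $n\times4n$
rectangle in the short direction with probability at most $C\exp(-cn/\ell)$.

(P3) Consider a product measure with all parameters within $\Delta$ of $p_c$, on
scales up to a fixed multiple of $\ell(p_c\pm\Delta)$. Either color crosses a
rectangle of bounded aspect ratio with probability at least $c$. Arm probabilities
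are $\asymp\pi_k$, also when the arms must be well separated and land on prescribed
parts of the boundary. By the locally monotone FKG inequality, such arms in
boundedly many disjoint boxes or annuli can be continued along corridors of bounded
aspect ratio at the cost of a constant factor. Corridors of opposite colors must be
disjoint. We refer to this as {\it gluing\/}.

Let $\xi$ be the smallest $n$ with $n^3\pi_4(n)\ge L$. Then
\begin{equation}
\label{xi}
M:=\xi^2\pi_4(\xi)\asymp L/\xi\;,\qquad L^{1/3}\le\xi\le L^{1-c}\;.
\end{equation}
For the triangular rule, $\pi_k(n)=n^{-(k^2-1)/12+o(1)}$ \cite{sw01}, and so
$\xi=L^{4/7+o(1)}$.

By (P1) and (P2), gluing is available up to scale $C\xi$ where $|H_t|\le C\xi$.
Where $|H_t|\ge m\xi$ with $m\ge1$, we have $\ell\le C\xi/\sqrt m$.

Consequently, a broken path can be continued downward from depth $m\xi$, inside a
strip of width $\xi$, by overlapping vertical and horizontal crossings of size
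$\xi$. We call this a {\it chain\/}. By (P2) and the FKG inequality, it reaches any
prescribed depth in the rectangle with probability at least
$\max\{c,1-C\exp(-c\sqrt m)\}$. Intact chains go upward in the same way.

We need arm bounds at all heights. Put
$\hat\pi_k(m,n)=\pi_k(\min(m,\xi),\min(n,\xi))$.

\begin{lemma}
\label{arms}
The following hold in $\omega_t$ for $x$ within $2R$ of the window and radii up to
$R$.

(a) $\Pb(A_k(x;m,n))\le C\hat\pi_k(m,n)$.

(b) If $n\le c|H_t(x)|$, the locally subcritical color crosses the annulus with
radii $n$ and $2n$ with probability at most $C\exp(-cn/\xi)$.

(c) The number $Z$ of sites in $Q(x,n)$, $n\le\xi$, that have $k$ arms to distance
$n$ satisfies $\E Z^l\le C(n^2\pi_k(n))^l$ for $l=1,2$.

(d) $\Pb(A_4(x;n,Kn))\le C\exp(-cn/\xi)$ for a constant $K$.

(e) The probability that a cluster of diameter between $R/4$ and $R$ meets $Q(x,R)$
is negligible.
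\end{lemma}

\pf Part (b) is (P2). For (a) we may take $n\le\xi$, and (P3) applies if
$|H_t(x)|\le C\xi$. Otherwise $p_t-p_c$ has one sign and one order of magnitude in
$Q(x,\xi)$. Then (P3) applies up to the local correlation length $\ell$. From
$m'=\max(m,\ell)$ to $n\ge2m'$, the subcritical arm has probability at most
$C\exp(-cn/\ell)\le C(m'/n)^2\le C\pi_k(m',n)$.

For (c), two sites at distance $\rho$ both have their arms with probability at most
$C\pi_k(\rho)^2\pi_k(\rho,n)\le C\pi_k(\rho)\pi_k(n)$. By (P1),
$\sum_{|y|\le2n}\pi_k(|y|)\le Cn^2\pi_k(n)$.

For (d) we may take $n\ge\xi$. Say that a vertical strip of width $\xi$ is
{\it cut\/} if it contains a bond whose broken end is joined, within the strip, to
depth $2n$, and whose intact end is joined to height $2n$. Count such bonds in a
box of radius $\xi/4$ on the critical curve. Gluing and chains show that their mean
number is at least $c\xi^2\pi_2(\xi)$. By (c) and the Cauchy--Schwarz inequality,
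the strip is cut with probability at least $c$. Disjoint strips are independent.
Two disjoint interfaces lying in $|H_t|\le n$ cannot both cross a cut strip, since
both would have to pass through its bond.

Four arms give four disjoint interfaces across the annulus. By (b), they stay in
$|H_t|\le n$ except with probability $C\exp(-cn/\xi)$. Since $\Gamma_t$ is
Lipschitz, for large $K$ each of them reaches horizontal distance $2n$ from $x$.
Two do so on the same side. Then $\lfloor n/\xi\rfloor$ given strips on that side
are all uncut, which proves (d).

In (e), the outer boundary of the cluster is a closed interface. It either leaves
$|H_t|\le cR$ or crosses $cR/\xi$ consecutive strips twice. The same argument gives
the bound $C\exp(-cR/\xi)$. \epf

The factors in (b) and (d) can be combined with (a). One sets aside a subannulus of
bounded ratio, which by (P1) costs only a constant in (a).

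\section{Front width and dynamical scaling}
\label{width}

Let $j(i,t)$ be the highest crack site in column $i$ of the window, or the bottom
row if there is none. This is the solid-on-solid front. For a lag $\delta$ put
$h_i=j(i,t+\delta)-j(i,t)$. With $\langle\cdot\rangle$ the average over the columns
of the window, the width is $w^2=\langle h^2\rangle-\langle h\rangle^2$.

\begin{theorem}
\label{thm2}
In the bundle, for each fixed $q\ge1$ and $4\tau_0\le\delta\le\xi$,
\begin{equation}
\label{moments}
\E h_i^q\asymp\delta\,\xi^{q-1}\;.
\end{equation}
For $4\tau_0\le\delta\le c\xi$,
\begin{equation}
\label{growth}
\E w^2\asymp\xi\,\E\langle h\rangle\;.
\end{equation}
For all lags within the observation interval, ${\rm Var}\,h_i\le C\xi^2$.
\end{theorem}

\pf We work in $\omega$ and measure heights from $\Gamma_t(i)$. Let $J_s$ be the
height of the front in column $i$ at time $s$.

Around the point of the column at height $m\xi$, consider the annulus with inner
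radius $\min(cm\xi,R/8)$ and ratio two. For large $m$, a crack site within $\xi$ of
this point forces a broken crossing of the annulus. By Lemma \ref{arms}(b),
$\Pb(J_t\ge m\xi)\le C\exp(-cm)$ up to a negligible term. A chain started at depth
$m\xi$ gives $\Pb(J_t\le-m\xi)\le C\exp(-c\sqrt m)$. Hence
\begin{equation}
\label{localized}
\E|J_t|^q\le C\xi^q\;.
\end{equation}

For the upper bound, let $1\le\delta\le2\xi$ and $m=\lceil C\delta\rceil$. By
(\ref{slopes}), $p_{t+\delta}(i',j'+m)\le p_t(i',j')$. So $J_{t+\delta}$ is
stochastically smaller than $J_t+m$. The increasing function $F(y)=y|y|^{q-1}$
satisfies $(y'-y)^q\le2^{q-1}(F(y')-F(y))$ for $y\le y'$. Therefore
\begin{equation}
\E h_i^q\le2^{q-1}\E[F(J_t+m)-F(J_t)]\le C\delta\xi^{q-1}\;.
\end{equation}

For the lower bound we count large jumps. Choose $K_1$ so large that, with
probability at least $1/2$, none of the annuli above with $m\ge K_1$ has a broken
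crossing. This event is decreasing and depends only on sites higher than
$K_1\xi/2$.

Let $y$ lie in the box of radius $\xi$ centered at depth $4\xi$ in the column.
Require four arms from $y$, intact to the left and right and broken upward and
downward. Glue the two intact arms into a circuit through $y$ that surrounds the
column between heights $0$ and $K_1\xi$. Inside this circuit, continue the upper
broken arm until it crosses the column between heights $\xi$ and $2\xi$. Continue
the lower arm by a chain to distance $2R$. Together with the decreasing event, all
this has probability at least $c\pi_4(\xi)$.

In such a configuration, $J<0$ if $y$ is intact and $J\ge\xi$ if $y$ is broken.
There are $\asymp\xi^2$ choices of $y$, and each breaks at a rate at least $c/L$.
So at every time, jumps of size at least $\xi$ occur at a mean rate at least
$cM/L\asymp1/\xi$. Since $h_i^q$ is at least the sum of the $q$th powers of the
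jumps, $\E h_i^q\ge c(\delta/\xi)\xi^q$.

By (\ref{sandwich}), the increment of the bundle lies between the increments of
$\omega$ over $[t+\tau_0,t+\delta-\tau_0]$ and $[t-\tau_0,t+\delta+\tau_0]$. This
proves (\ref{moments}). The variance bound follows in the same way from
(\ref{localized}).

In $\omega$, columns more than $3R$ apart have independent increments. Applying
this to the larger increment gives, for the bundle,
\begin{equation}
\E\langle h\rangle^2\le C\delta^2+C(R/L)\,\delta\xi\;.
\end{equation}
For $\delta\le c\xi$ and large $L$, this is less than half of
$\E\langle h^2\rangle\asymp\delta\xi$. Equation (\ref{growth}) follows. \epf

The growth exponent is thus $1/2$, and the growth ends when the mean advance
reaches the correlation length $\xi$. For the triangular rule this confirms the
scale $g^{-4/7}$ of the data collapse in Ref.\ \cite{gsh14}. It replaces the
exponent $288/637$, and it removes the basis for the dynamical exponent $637/432$
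deduced from it.

Tallakstad et al.\ \cite{ttssm11} obtained $1/2$ by assuming velocities that are
uncorrelated in time. Equation (\ref{moments}) shows that the motion here is not
diffusive, since every moment is linear in $\delta$. The moments come from rare
jumps of size $\xi$. The same mechanism produces the linear cusp in the theory of
elastic interfaces \cite{rlw09}.

\section{Local velocity distribution}
\label{velocity}

A short waiting time needs two nearly simultaneous failures. One attaches the site
to the crack, and the other cuts it off from the ligament. We first bound their
joint density.

\begin{lemma}
\label{density}
In $\omega$, the joint density of $(a_x,b_x)$ at times $u<u'$ is at most
\begin{equation}
C\,\xi^{-2}\pi_2(\xi)\exp(-c|H_u(x)|/\xi)\;,
\end{equation}
up to a negligible term.
\end{lemma}

\pf Let $y$ be the fiber that breaks at $a_x=u$, and $y'\ne y$ the one that breaks
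at $b_x=u'$. Each breaking time has density at most $C/L$. It remains to sum, over
$y$ and $y'$, the probability that both are pivotal in this way. Put $d=|y-x|$,
$d'=|y'-x|$ and $\rho=|y-y'|$.

Just before time $u$, the broken cluster of $x$ is an island, unless $y=x$. By
Lemma \ref{arms}(e) we may assume that its diameter is below $R/4$; fixing the
states of $y$ and $y'$ changes probabilities only by a constant factor. Its
boundary is then an intact circuit through $y$. There are also broken paths from
$y$ to $x$ and from $y$ to distance $R/2$ from $x$. So $y$ has four arms to
distance $d/2$ at time $u$.

Likewise $y'$ has four arms to distance $d'/2$ at time $u'$. A site that is intact
at $u'$ is intact at $u$, so $x$ has two arms to distance $R/2$ at time $u$.

Assume $d\le d'$, the other case being symmetric, and put $m=\min(d,\rho)$. We keep
three groups of arms:

(i) the four arms around $y$ up to radius $m/4$;

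(ii) the four arms around $y'$ up to radius $d'/4$, omitting radii between $\rho/2$
and $2\rho$;

(iii) the two arms around $x$, omitting radii between $d/2$ and $2d$ and between
$d'/2$ and $2d'$.

These events involve disjoint sets of fibers, and each annulus refers to a single
time. They are therefore independent, and Lemma \ref{arms} applies to each.

If $d'\ge C\xi$, group (ii) contains an annulus of ratio $K$ and radius
$\asymp d'$. If $|H_u(x)|\ge C\xi$, group (iii) contains one of ratio two and radius
$\asymp\min(|H_u(x)|,R)$. Up to a negligible term, the probability is thus at most
\begin{equation}
C\pi_2(\xi)\,\hat\pi_4(1,m)\,\hat\pi_4(1,d')
\exp\Big(-c\,\frac{d'+|H_u(x)|}{\xi}\Big)\;.
\end{equation}

Since $\rho\le2d'$, the sum of $\hat\pi_4(1,m)$ over $y$ is at most
$CM(1+d'/\xi)^2$. The sum over $y'$ then gives a second factor $CM$. Finally,
$M/L\asymp1/\xi$. \epf

Waiting times below the resolution of (\ref{sandwich}) are left out, just as those
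shorter than one frame cannot be measured in an experiment. Let $N_t(\tau)$ be the
expected number of sites in the window that are on the front at time $t$ and have
$4\tau_0<W_x\le\tau$.

\begin{theorem}
\label{thm3}
In the bundle, $N_t(\infty)\asymp L\xi\pi_2(\xi)$. For $C\tau_0\le\tau\le c\xi$,
\begin{equation}
\label{tail}
N_t(\tau)/N_t(\infty)\asymp(\tau/\xi)^2\;.
\end{equation}
\end{theorem}

\pf A site counted in $N_t(\infty)$ is on the front of $\omega$ at time $t-\tau_0$
or $t+\tau_0$. By Lemma \ref{arms}(a,b) this has probability at most
$C\pi_2(\xi)\exp(-c|H_t(x)|/\xi)$, up to a negligible term. Summing over $x$ gives
$N_t(\infty)\le CL\xi\pi_2(\xi)$.

A site counted in $N_t(\tau)$ has $a_x<b_x$ in $\omega$, both within $2\tau$ of
$t$. Lemma \ref{density} gives $N_t(\tau)\le CL\xi\pi_2(\xi)(\tau/\xi)^2$.

For the lower bounds, take $x$ with $|H_t(x)|\le\xi$. Let $Q$ and $Q'$ be the boxes
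of radius $\xi$ centered $10\xi$ below and $20\xi$ above $x$. Suppose that $x$ is
on the front of $\omega_t$. Let $Y$ count the broken sites of $Q$ whose repair
would remove $x$ from the crack. Let $Y'$ count the intact sites of $Q'$ whose
failure would leave $x$ without a ligament neighbor. In both cases we count only
sites with four arms to distance $\xi$. If $x$ is not on the front, put $Y=Y'=0$.

Given $y\in Q$ and $y'\in Q'$, glue two arms at $x$ and four arms at each of $y$
and $y'$ as follows. A broken path runs down from $x$ through $y$, and an intact
path runs up from $x$ through $y'$. Both continue by chains. The intact arms of $y$
close into a circuit around $x$ of radius about $10\xi$. The broken arms of $y'$
close into a circuit of radius about $20\xi$.

Away from $y$ and $y'$, each path meets only the circuit of its own color, so the
gluing is allowed. Both $y$ and $y'$ are then counted. Hence
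\begin{equation}
\E[YY']\ge c\,\pi_2(\xi)M^2\;.
\end{equation}
The boxes of radius $2\xi$ around $x$ and around the centers of $Q$ and $Q'$ are
disjoint. So Lemma \ref{arms}(a,c) gives
\begin{equation}
\E[YY'(Y+Y')]\le C\pi_2(\xi)M^3\;.
\end{equation}

Condition on $\omega_t$. Each broken site of $Q$ failed during $(t-\tau/4,t]$ with
probability at least $\mu=c\tau/L$. Each intact site of $Q'$ will fail during
$(t,t+\tau/4]$ with probability at least $\mu$. These events are independent. If
one counted site of each kind does so, then $a_x\in(t-\tau/4,t]$ and
$b_x\in(t,t+\tau/4]$. The probability of this is at least
\begin{multline}
\E\big[(1-(1-\mu)^Y)(1-(1-\mu)^{Y'})\big]\\
\ge\mu^2\E\big[YY'(1-\mu Y-\mu Y')\big]\ge c\,\pi_2(\xi)(\tau/\xi)^2\;,
\end{multline}
because $\mu M\asymp\tau/\xi$ is small.

By Lemma \ref{density}, the cases with $a_x$ or $b_x$ within $3\tau_0$ of $t$ have
probability at most $C\pi_2(\xi)\tau_0\tau/\xi^2$. They can be dropped when
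$\tau\ge C\tau_0$. In the remaining cases, (\ref{sandwich}) shows that $x$ is
counted in $N_t(\tau)$. There are $\asymp L\xi$ choices of $x$. Taking $\tau=c\xi$
also gives the lower bound on $N_t(\infty)$. \epf

The velocity distribution of Refs.\ \cite{msst06,gsh14} samples the sites of the
front at each time, as $N_t$ does. By (\ref{tail}), the fraction of these sites
with velocity at least $v$ is $\asymp(v\xi)^{-2}$ for $C/\xi\le v\le c/\tau_0$.
Integrating the tail shows that $\langle v\rangle\asymp1/\xi$. Thus
\begin{equation}
{\rm Prob}(v_x\ge v)\asymp(v/\langle v\rangle)^{-2}\;,\qquad\eta=3\;.
\end{equation}
For the triangular rule, the number of resolved front sites is
$N_t(\infty)=L^{10/7+o(1)}$, whatever the value of $e$.

\section{Cluster analysis}
\label{clusters}

Let $\mathcal U$ be a rectangle in the window, with sides $\asymp L$, that the
critical curve crosses completely during the observation interval. Put
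$\tau=\varepsilon\xi$ with $\varepsilon$ a small constant. Call a site {\it slow\/}
if $W_x>\tau$ and {\it fast\/} otherwise. Sites that the front jumps over are fast.

The depinning clusters are the connected components of the fast sites of
$\mathcal U$, under the rule for broken fibers. This is the thresholding
$v\ge C\langle v\rangle$ of Refs.\ \cite{ttssm11,gsh14}, with a large threshold.
Let $\mathcal N(S)$ be the expected number of depinning clusters of area at least
$S$.

\begin{theorem}
\label{thm4}
In the bundle, for every small fixed $\varepsilon$ and $C\le S\le cL/\xi$,
\begin{equation}
\label{count}
\mathcal N(S)\asymp\frac{L^2}{S}\,\pi_2(\sqrt S,\xi)\;.
\end{equation}
The upper bound holds up to $S=\xi^2$. The lower bound holds even if we count only
clusters that contain a box of side $\sqrt S$ and fit in a box of side $C\sqrt S$.
\end{theorem}

\pf Put $r=\lceil\sqrt S\rceil$. We begin with the upper bound.

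A cluster of area at least $S$, other than $\mathcal U$ itself, contains at least
$cr^2$ sites within distance $r$ of a slow site. This is clear if all its sites are
that close. Otherwise it contains a site at distance exactly $\lfloor r/2\rfloor$
from the slow set, and so all of $\mathcal U$ within distance $r/4$ of that site.

By (P2), outside a negligible event, the sites of $\mathcal U$ are on the front
only during the time interval of (\ref{sandwich}). A slow site is therefore on the
front of $\omega$ at some time of a grid with spacing $\tau/2$. By Lemma
\ref{arms}(a,b), the probability that a slow site lies within $r$ of $x$ is at most
\begin{equation}
C\pi_2(r,\xi)\sum_{t\in{\rm grid}}\exp(-c|H_t(x)|/\xi)
\le\frac C\varepsilon\,\pi_2(r,\xi)\;.
\end{equation}
Summing over $x$ and dividing by $cr^2$ gives the upper bound.

For the lower bound, take $x$ at least $40r$ from the edge of $\mathcal U$, and let
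$t$ be the time at which $H_t(x)=0$. We look for a peninsula of the crack. Let
$\mathcal E$ be the event that $\omega_t$ has the following three properties:

(i) a broken circuit $O$ surrounds $Q(x,r)$ inside $Q(x,2r)$ and belongs to the
crack;

(ii) $O$ is joined by a broken path to a site $y$ in the box of radius $r$ centered
$6r$ below $x$, and $y$ has four arms to distance $r$;

(iii) a circuit $O'$ through $y$ surrounds $O$ inside $Q(x,10r)$, and all its sites
except $y$ are in the ligament.

For a given $y$, glue four arms at scale $r$ to two arms from radius $20r$ to
$\xi$, and continue by chains. This has probability at least
$c\pi_4(r)\pi_2(r,\xi)$. By Lemma \ref{arms}(a,c), the number of such $y$ has second
moment at most $C(r^2\pi_4(r))^2\pi_2(r,\xi)$. The Cauchy--Schwarz inequality gives
\begin{equation}
\Pb(\mathcal E)\ge c_1\pi_2(r,\xi)\;.
\end{equation}

We remove three bad events from $\mathcal E$.

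The first is that the crack meets $Q(x,r)$ at time $t-K_2\xi$. There are then two
arms around $Q(x,20r)$ at that time, when $H\ge cK_2\xi$. This has probability at
most $C\exp(-cK_2)\pi_2(r,\xi)$.

The second is that some site of $Q(x,40r)$ breaks during $[t-K_2\xi,t+\xi]$. This
is independent of the two arms outside that box. The probability is at most
$CK_2(r^2\xi/L)\pi_2(r,\xi)$.

The third is that the second does not occur, but a site of $Q(x,11r)$ leaves the
ligament during $(t,t+2\tau]$. This is caused by a fiber at a distance $d>40r$ from
$x$. As in Lemma \ref{density}, that fiber has four arms to distance $d/4$ when it
breaks, outside a negligible event. At that time there are also two arms around
$Q(x,20r)$, from which we omit the radii between $d/2$ and $2d$. Summing over the
fiber with Lemma \ref{arms}(a,d) gives the bound
\begin{equation}
C(\tau/L)M\pi_2(r,\xi)\le C\varepsilon\,\pi_2(r,\xi)\;.
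\end{equation}

Choose $K_2$ large, and then $\varepsilon$ and $r^2\xi/L$ small. What is left of
$\mathcal E$ has probability at least $c_1\pi_2(r,\xi)/2$.

On this event $O$ is already broken at time $t-K_2\xi$. At that time the sites of
$Q(x,r)$ are neither in the crack nor next to the ligament. In the bundle they have
$W\le2\tau_0$, so they are fast. On the other hand, every site of $Q(x,10r)$ on the
front of $\omega_t$ stays on the front until $t+2\tau$. In the bundle these sites
are slow.

A path leaving $Q(x,r)$ must meet $O$ and then $O'$ before it gets out of
$Q(x,10r)$. Either it meets the front site $y$, or it passes from the crack to the
ligament. In the second case its last crack site before the ligament is a front
site, because an intact island that touches the crack is encircled by the crack.
So the cluster containing $Q(x,r)$ is confined to $Q(x,10r)$. Letting $x$ run over
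a grid of spacing $30r$ produces distinct clusters and proves the lower bound. \epf

By (P1), $\mathcal N(S)$ depends on $S$ as $1/[S\pi_2(\sqrt S)]$. For the
triangular rule this is $S^{-7/8+o(1)}$, over a range that extends to
$S=L^{3/7+o(1)}$. The size exponent is therefore
\begin{equation}
\gamma=15/8\;.
\end{equation}
For the square rule, (\ref{count}) is proved. The value $15/8$ then follows if the
two-arm exponent is $1/4$ there as well, which is expected but not proved here.

The theorem also shows that a fixed fraction of the clusters of area of order $S$
have both linear sizes of order $\sqrt S$. Their mean extent in the direction of
propagation thus cannot grow as $S^{0.4}$, the law reported for soft systems in
Ref.\ \cite{gsh14}.

\section{Discussion}
\label{discussion}

The scaled modulus $e$ has been regarded as the parameter that selects the
universality class \cite{gsh13,gsh14}. Our results show that it does not do so on
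its own. At every fixed $e$, a large enough bundle has a percolation front. The
elastic interaction sets the profile $\phi_D$, and with it the position, speed and
local gradient of the front. It creates no correlated percolation class in this
limit.

This does not contradict the soft simulations. With $e$ fixed, the modulus $E=eL$
grows with $L$, and a single failure has little effect on any other fiber. The soft
runs behind the velocity and cluster data of Ref.\ \cite{gsh14} have $eL\le0.1$,
where one failure changes the neighboring forces substantially. Our constants
deteriorate as $e\to0$, and we prove nothing about fixed $E$, where elastic line
behavior is expected.

The three exponents differ in what they can tell us. The growth exponent $1/2$
agrees with the experiments and with the soft simulations, so it cannot distinguish
coalescence from line pinning. The values $\eta=3$ and $\gamma=15/8$ differ clearly
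from the measured $2.55$ and $1.56$. This argues against independent coalescence of
damage as the source of the measured statistics.

Some restrictions remain. The estimates hold up to constant factors, for almost
every load and away from the edges. The waiting times refer to the full front,
overhangs included, and we have not treated their solid-on-solid version. Nor have
we treated the pinning clusters or the velocity correlations.

\section{Conclusion}

We have shown that, at any fixed scaled modulus, the soft clamp fiber bundle
follows an independent gradient percolation process to within $O(\ln^2L)$ rows.
The profile of that process solves Eq.\ (\ref{mf}). From this we have derived the
growth exponent $1/2$, the velocity exponent $3$ and the size distribution of the
depinning clusters, whose exponent is $15/8$ for triangular connectivity. The
agreement with the measured velocity and cluster exponents must therefore be
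sought in a different limit, in which $e$ decreases as the bundle grows.

\end{document}
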